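\documentclass[paper=A4,fontsize=12pt]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sch}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A Short Derivation of the Functional Renormalisation Group Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ziebell's theorem on Wetterich's equation for a regularised scalar field is given a short proof, which covers the domain of the effective average action, the existence of the full propagator and both boundary conditions.
The domain and the propagator are obtained from one elementary bound on the measure of half-spaces, and the classical limit from two applications of the convexity of the exponential.
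The Gaussian tools required are the Cameron-Martin formula and the finiteness of moments.
Some of the original assumptions on the regulator turn out to be unnecessary.
\end{abstract}

\section{Introduction}
Much non-perturbative work in quantum field theory rests on the functional renormalisation group equation \cite{Wet93,Ell94,Mor94}, which connects a classical action to its quantum effective action.
The formal derivation takes a few lines, but it presupposes that an infinite-dimensional Legendre transform is finite and smooth, that its Hessian is invertible and that a diverging regulator suppresses all fluctuations.
Ziebell \cite{Zie23} proved these statements for regularised scalar fields.
He later treated general Radon measures \cite{Zie25}, identifying the classical limit as an Onsager-Machlup function.
That extension builds on Lusin kernels, duality in asymmetrically normed spaces and a theory of measurable bilinear functionals.\footnote{Our comparison with \cite{Zie25} is based on its announced results and preparatory sections. We neither recover its generality nor claim priority over it for any single estimate.}

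Here we reprove the main theorem of \cite{Zie23}, Wetterich's equation together with its domain and boundary conditions, by elementary means.
No result of either paper is used.

Section \ref{sec:prelim} collects textbook facts and section \ref{sec:half} contains the central estimate.
The assumptions are listed in section \ref{sec:setting}.
The main theorem is proved in section \ref{sec:flow}, where it is divided into theorems \ref{thm:legendre}, \ref{thm:flow}, \ref{thm:boundary} and \ref{thm:trace}.

In outline, there are two simplifications.
First, all half-spaces at a given Cameron-Martin distance from the origin have the same Gaussian measure, so their measures remain uniformly positive after multiplication by a positive density.
This shows at once that the cumulant-generating function grows superlinearly and that its Hessian is bounded below.
It replaces the longest proof in the original derivation, a three-case analysis of minimising sequences based on estimates for shifted Gaussian balls, as well as a separate argument for the Hessian based on Vitali's theorem.
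Second, we enclose the effective average action between two explicit expressions whose limits follow from Jensen's inequality.
Weak convergence of measures, tightness and Gaussian comparison inequalities are no longer needed.

The setting and the overall route are Ziebell's.
This includes the use of the implicit function theorem and, for the classical limit, the Cameron-Martin shift, the Gaussian measures $\theta_k$ and the use of their symmetry.
Half-space bounds are classical for finite-dimensional exponential families \cite{Bar78,Bro86}, where compactness of the unit sphere is available to make them uniform.
Our symmetrisation is modelled on the proof of Borell's inequality for shifted symmetric sets \cite{Bor77}.
Lemma \ref{lem:theta} contains a special case of monotone convergence for quadratic forms \cite{Sim78}, and the bound \eqref{eq:jensen} is folklore.

The results of \cite{Zie23} on reflection positivity and on removing the regularisation are independent of the flow equation and are not discussed.
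One normalisation identity stated alongside the flow equation needs an additional term, see remark \ref{rem:correction}.

\section{Preliminaries and Conventions}
\label{sec:prelim}
We write $\Sch$ for the real Schwartz space over $\R^d$, $\Sch'$ for its dual and $\mathcal{F}\psi=\hat\psi$ for the unitary Fourier transform.
Derivatives on Banach spaces are Fr\'echet derivatives.
On a Hilbert space, gradients are regarded as vectors and Hessians as operators.

\subsection{Gaussian Measures}
Fix a centred Radon Gaussian probability measure $\nu$ on $\Sch$ and let $\Sch'_\nu$ be the closure of $\Sch'$ in $L^2(\nu)$.
Each $T\in\Sch'_\nu$ determines a vector $R_\nu T\in\Sch$ by $\ell(R_\nu T)=\int \ell\, T\dd\nu$ for all $\ell\in\Sch'$.
The \textbf{Cameron-Martin space} $H=R_\nu\Sch'_\nu$ carries the inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$ that make $R_\nu$ unitary.
It is separable and continuously included in $\Sch$ \cite[Section 3.2]{Bog98}.

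For $h\in H$, let $\xi_h=R_\nu^{-1}h$.
Under $\nu$ this is a centred normal variable of variance $|h|^2$.
By construction, $R_\nu\Sch'$ is dense in $H$ and
\begin{equation}
\xi_{R_\nu\ell}=\ell ,\qquad \ell(h)=\langle R_\nu\ell,h\rangle \qquad (\ell\in\Sch',\ h\in H).
\end{equation}
We label sources by elements of $H$.
Applying $R_\nu^{-1}$ recovers the convention of \cite{Zie23}, where they lie in $\Sch'_\nu$.
The inner product is extended complex bilinearly to the complexification $H_{\mathbb C}$.

\begin{theorem}[Cameron-Martin {\cite[Corollary 2.4.3]{Bog98}}]
\label{thm:CM}
For every $h\in H$ and every Borel function $g\ge0$,
\[
\int g(\psi+h)\dd\nu(\psi)=e^{-|h|^2/2}\int g\,e^{\xi_h}\dd\nu .
\]
\end{theorem}

\begin{theorem}[Consequence of Fernique's theorem {\cite[Theorem 2.8.5]{Bog98}}]
\label{thm:moments}
Every continuous seminorm on $\Sch$ lies in $L^s(\nu)$ for all $1\le s<\infty$.
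\end{theorem}

\subsection{Quadratic Forms and Convex Functions}
\begin{definition}
A \textbf{form} is a continuous, symmetric, positive semidefinite bilinear map $Q:\Sch\times\Sch\to\R$.
We abbreviate $Q(\psi)=Q(\psi,\psi)$.
\end{definition}

\begin{lemma}
\label{lem:forms}
Every form is a countable sum $Q(\psi)=\sum_i\ell_i(\psi)^2$ with $\ell_i\in\Sch'$.
Every continuous seminorm $p$ on $\Sch$ satisfies $p^2\le Q$ for some form $Q$.
\end{lemma}
\begin{proof}
The Hilbert completion of $\Sch/\{Q=0\}$ with respect to $Q$ is separable because $\Sch$ is.
Take for $\ell_i$ the coordinates in an orthonormal basis.
The second claim holds because the seminorms $\|x^\alpha\partial^\beta\psi\|_{L^2}$ generate the topology of $\Sch$.
\end{proof}

We also recall that bounded sequences in $H$ have weakly convergent subsequences and that continuous convex functions on $H$ are weakly lower semicontinuous.
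Such a function therefore attains its minimum if it tends to $\infty$ as $|h|\to\infty$.

\section{A Lemma on Half-Spaces}
\label{sec:half}
Let $\mu=\rho\cdot\nu$ be any probability measure with $\rho>0$ $\nu$-almost everywhere.

\begin{lemma}
\label{lem:half}
For every $t>0$ there is a $c_t\in(0,1]$ such that $\mu(\xi_h\ge t)\ge c_t$ for all unit vectors $h\in H$.
\end{lemma}
\begin{proof}
Since $\xi_h$ is standard normal under $\nu$, the number $a=\nu(\xi_h\ge t)>0$ does not depend on $h$.
Choose $\delta\in(0,1)$ with $\nu(\rho<\delta)\le a/2$.
Then
\[
\mu(\xi_h\ge t)\ge\delta\,\nu(\xi_h\ge t,\ \rho\ge\delta)\ge\delta a/2 . \qedhere
\]
\end{proof}

\begin{corollary}
Suppose that every $\xi_h$ lies in $L^2(\mu)$.
Then, for all $h\in H$ and $t>0$,
\begin{align}
\ln\int e^{\xi_h}\dd\mu&\ge t|h|+\ln c_t , \label{eq:growth}\\
\Var_\mu(\xi_h)&\ge c_1|h|^2 . \label{eq:variance}
\end{align}
\end{corollary}
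\begin{proof}
For \eqref{eq:growth}, restrict the integral to $\{\xi_h\ge t|h|\}$.
For \eqref{eq:variance}, we may rescale $h$ and change its sign so that $|h|=1$ and $\int\xi_h\dd\mu\le0$.
Then $\xi_h$ exceeds its mean by at least $1$ on $\{\xi_h\ge1\}$.
\end{proof}

\section{A Regularised Theory}
\label{sec:setting}
The regularisation scheme of \cite{Zie23} produces a centred Radon Gaussian measure on $\Sch$ by smoothing a free field.
We allow $\nu$ to be any such measure.
The interaction $S:\Sch\to\R$, called $S^{\mathrm{int}}$ there, is subject to the same conditions:
\begin{itemize}
\item[(S1)] $e^{-S}\in L^q(\nu)$ for some $q>1$.
\item[(S2)] $S$ is continuous, and $e^{-S}\le Ce^{p^2}$ for some $C>0$ and some continuous seminorm $p$.
\end{itemize}
The regulator is a family $(F_k)_{k\in\R}$ of forms, vanishing for $k\le0$, such that:
\begin{itemize}
\item[(F1)] $F_k'(\psi)=\partial_kF_k(\psi)$ exists, is nonnegative and is jointly continuous on $\R\times\Sch$.
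\item[(F2)] For each $k$ there are a measure space $(X^k,m_k)$ and vectors $U_x^k\in H_{\mathbb C}$ such that, for all $h\in H$, the function $x\mapsto\langle U_x^k,h\rangle$ is measurable and
\[
F_k'(h)=\int_{X^k}|\langle U_x^k,h\rangle|^2\dd m_k(x).
\]
\item[(F3)] $F_k(h)\to\infty$ as $k\to\infty$ for every nonzero $h\in H$.
\end{itemize}
By (F1) and polarisation, $F_k'$ is again a form.
We let $A_k\ge0$ be the bounded operator on $H$ with $\langle A_kh,u\rangle=F_k(h,u)$.
Equivalently, $\xi_{A_kh}=F_k(h,\cdot)$.

\begin{remark}
Every regulator admitted in \cite{Zie23} qualifies.
The upper and lower bounds by multiples of $k^2\|\psi\|_{L^2}^2$ imposed there give the continuity of $F_k$, the identity $F_0=0$ and (F3).
The representation in (F2) is assumed there on all of $\Sch$, which gives the sign in (F1).
We need neither the rate $k^2$ nor the further assumption of uniform differentiability in $k$.
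\end{remark}

\begin{definition}
For $k\in\R$ and $J\in H$, put
\[
f_k=e^{-S-F_k/2},\qquad N_k=\int f_k\dd\nu,\qquad W_k(J)=\ln\Big(\frac1{N_k}\int e^{\xi_J}f_k\dd\nu\Big),
\]
and let $\mu_{k,J}$ be the probability measure proportional to $e^{\xi_J}f_k\cdot\nu$.
The \textbf{effective average action} at $\phi\in H$ is
\begin{equation}
\label{eq:gamma}
\Gamma_k(\phi)=W_k^c(\phi)-\tfrac12F_k(\phi),\qquad W_k^c(\phi)=\sup_{J\in H}\big[\langle J,\phi\rangle-W_k(J)\big].
\end{equation}
\end{definition}
By H\"older's inequality, the positive function $e^{\xi_J}f_k$ lies in $L^s(\nu)$ for $1\le s<q$.
Thus $W_k$ is finite, all $\xi_h$ and all continuous seminorms lie in $L^2(\mu_{k,J})$, and section \ref{sec:half} applies to each $\mu_{k,J}$.

\section{The Flow Equation and its Boundary Conditions}
\label{sec:flow}
We first justify differentiation under the integral sign.

\begin{lemma}
\label{lem:smooth}
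Each $W_k$ is smooth, and $W_k(J)$ and $DW_k(J)$ are continuously differentiable in $(k,J)$.
Moreover,
\begin{gather}
\langle DW_k(J),h\rangle=\int\xi_h\dd\mu_{k,J},\qquad
\langle h,D^2W_k(J)h\rangle=\Var_{\mu_{k,J}}(\xi_h), \label{eq:cumulants}\\
\partial_kW_k(J)=-\frac12\int F_k'\dd\mu_{k,J}-\partial_k\ln N_k . \label{eq:dkW}
\end{gather}
\end{lemma}
\begin{proof}
Fix $1<s<q$ with conjugate exponent $s'$, and let $\gamma$ be a standard normal variable.
By H\"older's inequality, the multilinear map $(h_1,\dots,h_n)\mapsto\xi_{h_1}\cdots\xi_{h_n}/n!$ from $H^n$ to $L^{s'}(\nu)$ has norm at most
\[
\|\gamma^n\|_{s'}/n!\le t^{-n}\|e^{t|\gamma|}\|_{s'}\qquad\text{for every }t>0 .
\]
Hence $e^{\xi_J}=\sum_n\xi_J^n/n!$ is an $L^{s'}(\nu)$-valued power series in $J$ with infinite radius of convergence.
It may be differentiated termwise, so $\Phi(J,f)=\int e^{\xi_J}f\dd\nu$ is smooth on $H\times L^s(\nu)$.

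Next, fix $k_0$.
By continuity at $(k_0,0)$, there is a continuous seminorm $p_0$ such that $F_k'\le1$ on $\{p_0\le1\}$ for all $k$ near $k_0$.
Homogeneity gives $F_k'\le p_0^2$ for these $k$.
The pointwise derivative $\partial_kf_k=-\frac12F_k'f_k$ is therefore dominated by $p_0^2e^{-S}$, which lies in $L^s(\nu)$ by theorem \ref{thm:moments}.
By the mean value theorem and dominated convergence, $k\mapsto f_k$ is a continuously differentiable curve in $L^s(\nu)$.

All claims now follow from the chain rule applied to $W_k(J)=\ln\Phi(J,f_k)-\ln\Phi(0,f_k)$ and to its gradient in $J$.
\end{proof}

\begin{theorem}[Domain and propagator]
\label{thm:legendre}
For every $k\in\R$, the map $DW_k:H\to H$ is bijective and all Hessians $D^2W_k(J)$ are positive and continuously invertible.
The inverse $J_k(\phi)=(DW_k)^{-1}(\phi)$ is continuously differentiable in $(k,\phi)$.
The function $\Gamma_k$ is finite and twice continuously differentiable on $H$, with
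\begin{equation}
\label{eq:propagator}
D\Gamma_k(\phi)=J_k(\phi)-A_k\phi,\qquad
G_k(\phi):=\big(D^2\Gamma_k(\phi)+A_k\big)^{-1}=D^2W_k\big(J_k(\phi)\big).
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:cumulants} and \eqref{eq:variance} for $\mu_{k,J}$, the bounded self-adjoint operator $D^2W_k(J)$ is bounded below by a positive constant.
So it is continuously invertible, and $W_k$ is strictly convex.
By \eqref{eq:growth} for $\mu_{k,0}$ with $t=|\phi|+1$,
\[
W_k(J)-\langle J,\phi\rangle\ge|J|+\ln c_t .
\]
The left-hand side thus has a minimiser $J_k(\phi)$, which is its only critical point.
This proves that $DW_k$ is bijective.

The implicit function theorem for $DW_k(J)-\phi=0$ shows that $J_k(\phi)$ is continuously differentiable in $(k,\phi)$, with $DJ_k(\phi)=D^2W_k(J_k(\phi))^{-1}$.
When
\begin{equation}
\label{eq:attained}
W_k^c(\phi)=\langle J_k(\phi),\phi\rangle-W_k\big(J_k(\phi)\big)
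\end{equation}
is differentiated, the terms containing derivatives of $J_k(\phi)$ cancel.
Hence $DW_k^c=J_k$, which gives \eqref{eq:propagator}.
\end{proof}

For fixed $k$ and $\phi$, choose an orthonormal basis $(e_j)$ of $H$ and set $u_j=G_k(\phi)^{1/2}e_j$.
Parseval's identity gives
\begin{equation}
\label{eq:parseval}
\langle\overline U,G_k(\phi)U\rangle=\sum_j|\langle U,u_j\rangle|^2\qquad(U\in H_{\mathbb C}).
\end{equation}

\begin{lemma}
\label{lem:trace}
Every form $Q$ satisfies $\int Q\dd\mu_{k,J_k(\phi)}=Q(\phi)+\sum_jQ(u_j)<\infty$.
\end{lemma}
\begin{proof}
By \eqref{eq:cumulants} and \eqref{eq:parseval}, each $\ell\in\Sch'$ has mean $\ell(\phi)$ and variance $\sum_j\ell(u_j)^2$ under $\mu_{k,J_k(\phi)}$.
This is the identity for $Q=\ell^2$, and the general case follows by summation using lemma \ref{lem:forms}.
The integral is finite because $\sqrt Q$ is a continuous seminorm.
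\end{proof}

\begin{theorem}[Wetterich's equation]
\label{thm:flow}
For every $\phi\in H$, the function $k\mapsto\Gamma_k(\phi)$ is continuously differentiable on $\R$ and
\[
\partial_k\Gamma_k(\phi)=\frac12\int_{X^k}\Big\langle\overline{U_x^k},\big(D^2\Gamma_k(\phi)+A_k\big)^{-1}U_x^k\Big\rangle\dd m_k(x)+\partial_k\ln N_k .
\]
\end{theorem}
\begin{proof}
The right-hand side of \eqref{eq:attained} is continuously differentiable in $k$, and the same cancellation as before gives $\partial_kW_k^c(\phi)=-(\partial_kW_k)(J_k(\phi))$.
By \eqref{eq:dkW} and lemma \ref{lem:trace},
\begin{equation}
\label{eq:flowsum}
\partial_k\Gamma_k(\phi)-\partial_k\ln N_k=\frac12\int F_k'\dd\mu_{k,J_k(\phi)}-\frac12F_k'(\phi)=\frac12\sum_jF_k'(u_j).
\end{equation}
Insert (F2), exchange sum and integral by monotone convergence and apply \eqref{eq:parseval}.
\end{proof}

Neither (S2) nor (F3) has been used so far.
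They enter in the limit $k\to\infty$, for which we put $B_k=1+A_k$ and let $\theta_k$ be the probability measure proportional to $e^{-F_k/2}\cdot\nu$.
Like $\nu$, it is invariant under $\psi\mapsto-\psi$.
Applying theorem \ref{thm:CM} to $g(\psi)e^{-F_k(\psi-h)/2}$ and expanding $F_k(\psi-h)$ yields
\begin{equation}
\label{eq:shift}
\int g(\psi+h)\dd\theta_k(\psi)=e^{-\langle h,B_kh\rangle/2}\int g\,e^{\xi_{B_kh}}\dd\theta_k
\end{equation}
for all $h\in H$ and all Borel functions $g\ge0$.

\begin{lemma}
\label{lem:theta}
Under $\theta_k$, each $\xi_J$ is centred normal with variance $\langle J,B_k^{-1}J\rangle\le|J|^2$.
This variance tends to zero as $k\to\infty$.
\end{lemma}
\begin{proof}
Let $h_k=B_k^{-1}J$.
Taking $g=1$ and $h=th_k$ in \eqref{eq:shift} gives $\int e^{t\xi_J}\dd\theta_k=e^{t^2\langle J,h_k\rangle/2}$ for all $t\in\R$, which identifies the distribution.
Since $B_k\ge1$,
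\[
|h_k|^2+F_k(h_k)=\langle J,h_k\rangle\le|J|^2 .
\]
In particular, $(h_k)$ is bounded.
Let $u$ be its weak limit along some sequence $k_n\to\infty$.
For fixed $l$ we eventually have $F_l(h_{k_n})\le F_{k_n}(h_{k_n})\le|J|^2$, so $F_l(u)\le|J|^2$ by weak lower semicontinuity.
As $l$ is arbitrary, (F3) forces $u=0$.
Hence $h_k\to0$ weakly and $\langle J,h_k\rangle\to0$.
\end{proof}

\begin{lemma}
\label{lem:dirac}
Let $g:\Sch\to\R$ be Borel and continuous at zero, with $|g|\le Ce^{p^2}$ for some $C>0$ and some continuous seminorm $p$.
Then $\int g\dd\theta_k\to g(0)$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Given $\epsilon>0$, lemma \ref{lem:forms} provides a form $Q=\sum_i\ell_i^2\ge p^2$ with $|g-g(0)|\le\epsilon$ on $\{Q\le1\}$.
Outside this set, $|g-g(0)|\le2Ce^Q\le4C(e^Q-1)$.
Thus $|g-g(0)|\le\epsilon+4C(e^Q-1)$ everywhere, and it suffices to prove $\int e^Q\dd\theta_k\to1$.

Put $v_{i,k}=\int\ell_i^2\dd\theta_k$ and $\tau_k=\sum_iv_{i,k}$.
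By lemma \ref{lem:theta}, $v_{i,k}$ tends to zero and is at most $\int\ell_i^2\dd\nu$.
These bounds have the finite sum $\int Q\dd\nu$, so $\tau_k\to0$ by dominated convergence.
Any $\ell_i$ with $v_{i,k}=0$ vanishes almost everywhere and may be omitted; in particular, $\int e^Q\dd\theta_k=1$ if $\tau_k=0$.
For $0<\tau_k<1/2$, Jensen's inequality with weights $v_{i,k}/\tau_k$ gives
\begin{equation}
\label{eq:jensen}
1\le\int e^Q\dd\theta_k\le\sum_i\frac{v_{i,k}}{\tau_k}\int\exp\Big[\tau_k\frac{\ell_i^2}{v_{i,k}}\Big]\dd\theta_k=(1-2\tau_k)^{-1/2},
\end{equation}
because each $\ell_i/\sqrt{v_{i,k}}$ is standard normal.
The right-hand side tends to $1$.
\end{proof}

\begin{theorem}[Boundary conditions]
\label{thm:boundary}
For every $\phi\in H$,
\[
\lim_{k\to0}\Gamma_k(\phi)=\Gamma_0(\phi)=W_0^c(\phi),\qquad
\lim_{k\to\infty}\Gamma_k(\phi)=\tfrac12|\phi|^2+S(\phi)-S(0).
\]
\end{theorem}
\begin{proof}
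The first statement follows from continuity in $k$ and $F_0=0$.
For the second, let $\ell\in\Sch'$ and $J=B_k\phi+R_\nu\ell$.
Equation \eqref{eq:shift} with $h=\phi$ and $g=e^{\ell-S}$ gives
\[
e^{W_k(J)}\int e^{-S}\dd\theta_k=e^{\langle\phi,B_k\phi\rangle/2+\ell(\phi)}I_k(\ell),
\qquad I_k(\ell):=\int e^{\ell(\psi)-S(\phi+\psi)}\dd\theta_k(\psi).
\]
Such $J$ are dense in $H$ and $W_k$ is continuous, so they suffice for the supremum in \eqref{eq:gamma}.
Since $\langle J,\phi\rangle=\langle\phi,B_k\phi\rangle+\ell(\phi)$, we obtain
\begin{equation}
\label{eq:background}
\Gamma_k(\phi)=\tfrac12|\phi|^2+\ln\int e^{-S}\dd\theta_k-\ln\inf_{\ell\in\Sch'}I_k(\ell).
\end{equation}
By symmetry of $\theta_k$, the integrand of $I_k(\ell)$ may be replaced by the arithmetic mean of its values at $\psi$ and $-\psi$.
This is at least their geometric mean, from which $\ell$ cancels.
Together with the choice $\ell=0$, this shows
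\[
\int e^{-[S(\phi+\psi)+S(\phi-\psi)]/2}\dd\theta_k(\psi)\le\inf_{\ell\in\Sch'}I_k(\ell)\le\int e^{-S(\phi+\psi)}\dd\theta_k(\psi).
\]
By (S2), both integrands are continuous and at most $Ce^{2p(\phi)^2}e^{2p(\psi)^2}$.
Lemma \ref{lem:dirac} shows that both integrals tend to $e^{-S(\phi)}$, and also that $\int e^{-S}\dd\theta_k\to e^{-S(0)}$.
Inserting these limits into \eqref{eq:background} completes the proof.
\end{proof}

It remains to put the equation into its customary shape.
Suppose that
\begin{equation}
\label{eq:multiplier}
F_k(\psi)=\int_{\R^d}r_k|\hat\psi|^2,\qquad F_k'(\psi)=\int_{\R^d}(\partial_kr_k)|\hat\psi|^2,\qquad\partial_kr_k\ge0 .
\end{equation}
Let $M_k$ be multiplication by $\partial_kr_k$ and let $\iota:H\to L^2(\R^d)$ be the inclusion.
After complexification, the propagator in momentum space is
\[
P_k(\phi)=\mathcal F\,\iota\,G_k(\phi)\,\iota^*\mathcal F^{-1}.
\]
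This is the operator usually written as $[\mathcal F\,D^2\Gamma_k(\phi)\,\mathcal F^{-1}+r_k]^{-1}$.
If $M_k$ is unbounded, $\Tr[M_kP_k(\phi)]$ means the trace of the closure of $M_k^{1/2}P_k(\phi)M_k^{1/2}$.

\begin{theorem}[Wetterich's equation in trace form]
\label{thm:trace}
Assume \eqref{eq:multiplier}.
For all $k\in\R$ and $\phi\in H$, the operator $P_k(\phi)$ is of trace class and
\[
\partial_k\Gamma_k(\phi)=\tfrac12\Tr[M_kP_k(\phi)]+\partial_k\ln N_k .
\]
The function $\bar\Gamma_k=\Gamma_k-\Gamma_k(0)$ has the same Hessian as $\Gamma_k$ and satisfies
\begin{align}
\partial_k\bar\Gamma_k(\phi)&=\tfrac12\Tr[M_kP_k(\phi)]-\tfrac12\Tr[M_kP_k(0)], \label{eq:barflow}\\
\lim_{k\to\infty}\bar\Gamma_k(\phi)&=\tfrac12|\phi|^2+S(\phi)-S(0), \label{eq:barlimit}\\
\Gamma_k(0)&=-\inf_{\phi\in H}\big[\bar\Gamma_k(\phi)+\tfrac12F_k(\phi)\big]. \label{eq:normalisation}
\end{align}
\end{theorem}
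\begin{proof}
By \eqref{eq:parseval}, $P_k(\phi)$ is the sum of the positive operators $(\hat u_j,\cdot)_{L^2}\,\hat u_j$.
Hence
\[
\Tr P_k(\phi)=\sum_j\|u_j\|_{L^2}^2,\qquad
\Tr[M_kP_k(\phi)]=\sum_j\|M_k^{1/2}\hat u_j\|_{L^2}^2=\sum_jF_k'(u_j).
\]
Both sums are finite by lemma \ref{lem:trace}, and the flow equation is \eqref{eq:flowsum}.
Subtracting the values at $\phi=0$, here and in theorem \ref{thm:boundary}, gives \eqref{eq:barflow} and \eqref{eq:barlimit}.
Finally, $W_k(0)=0$ implies $W_k^c\ge0$, with equality at $DW_k(0)$ by \eqref{eq:attained}.
This is \eqref{eq:normalisation}.
\end{proof}

\begin{remark}
\label{rem:correction}
In \cite{Zie23}, identity \eqref{eq:normalisation} appears without the term $\frac12F_k(\phi)$.
The two versions agree at $k=0$, where the identity recovers the quantum effective action from $\bar\Gamma_0$.
For $k>0$ the term cannot be dropped in general.
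Take a linear interaction $S\in\Sch'$ with $a=R_\nu S\ne0$, which satisfies (S1) and (S2).
Lemma \ref{lem:theta} gives $W_k(J)=\frac12\langle J-a,B_k^{-1}(J-a)\rangle-\frac12\langle a,B_k^{-1}a\rangle$, and therefore
\[
\Gamma_k(\phi)=\tfrac12|\phi|^2+\langle a,\phi\rangle+\tfrac12\langle a,B_k^{-1}a\rangle .
\]
Thus $-\inf\bar\Gamma_k=\frac12|a|^2$ for every $k$, whereas $\Gamma_k(0)\to0$ as $k\to\infty$.
\end{remark}

\end{document}
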